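\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assu}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\newcommand\Prob{\mathbb P}
\newcommand\W{\mathcal W}
\newcommand\cS{\mathcal S}
\newcommand\one{\mathbf 1}
\newcommand\Lip{\operatorname{Lip}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\dds{\frac{d}{ds}}

\title{Sharp uniform-in-time rates for interacting Hawkes processes in a diffusive regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ Hawkes processes in mean field interaction, with exponential memory and centered weights of order $N^{-1/2}$. Their common potential is known to converge to a CIR-type diffusion. We prove that the Wasserstein distance between the two transition kernels is $O(N^{-1/2})$, uniformly in time and in the starting point, for every leak rate. We only assume that the square root of the rate function is Lipschitz and that the weights have a third moment. The bound is optimal, up to an absolute constant, in all its parameters. We also obtain a Berry--Esseen bound, a coupling of the trajectories with the optimal exponent, and the rate $N^{-1/2}$ for smooth test functions when the limit is the CIR process itself. The analogous bound in total variation is shown to be false. The main tool is a family of energy estimates for the smoothed forward equations.
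\end{abstract}

\section*{Introduction}

A Hawkes process \citep{hawkes} is a family of point processes in which each event modifies the rate of later events. Such processes are a standard description of the spike trains of a network of neurons, and the size of these networks leads one to let the number $N$ of components go to infinity. With mean field interactions of order $N^{-1}$, the limit intensity is deterministic \citep{dfh}. \citet{ell} introduced a regime in which the interactions are centered and of order $N^{-1/2}$, so that noise survives in the limit.

In their model every neuron spikes at rate $f(X^N_{t-})$, and the common potential $X^N$ solves
\begin{equation}\label{XN}
dX^N_t=-\alpha X^N_t\,dt+\frac1{\sqrt N}\sum_{j=1}^N\int_{\R_+\times\R}u\,\one_{\{z\le f(X^N_{t-})\}}\,d\pi_j(t,z,u).
\end{equation}
Here $\alpha>0$ is the leak rate, the $\pi_j$ are independent Poisson measures with intensity $dt\,dz\,\mu(du)$, and the law $\mu$ of the weights has mean zero and variance $\sigma^2$. The limit of $X^N$ is the diffusion
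\begin{equation}\label{Xbar}
d\bar X_t=-\alpha\bar X_t\,dt+\sigma\sqrt{f(\bar X_t)}\,dW_t .
\end{equation}
Write $P^N_t$ and $\bar P_t$ for the two semigroups and $L$ for the Lipschitz constant of $\sqrt f$. Suppose that $\sqrt f$ is positive with four bounded derivatives and that $\mu$ has a fourth moment. The main theorem of \citet[Theorem~1.4]{ell} then states that
\begin{equation}\label{old}
\sup_{t\le T}|P^N_tg(x)-\bar P_tg(x)|\le C'(1+x^2)\,K_T\,\|g\|_{3,\infty}\,N^{-1/2},\qquad g\in C^3_b(\R).
\end{equation}
The factor $K_T$ is bounded if $\alpha>\frac76\sigma^2L^2$ and grows exponentially if $\alpha<\frac76\sigma^2L^2$. The second case includes the example simulated in that paper, $f(x)=1+x^2$ with $\alpha=\sigma=1$. The same theorem gives the convergence of the trajectories, without a rate.

Later work has treated related models. \citet{erny} proves a bound of the type \eqref{old} for two layers of neurons, with smooth bounded rates, a third moment, and a constant that depends on time. \citet{prs} obtain convergence in distribution for general memory kernels. For neurons with reset, bounded rates and weights having exponential moments, \citet{ellstrong} couple the trajectories with an error of order $(\log N)^{1/5}N^{-1/10}$. Recently \citet{bbe} considered $f(x)=b(x+v)_+$ and weights $\pm1$, for which $\bar X+v$ is a CIR process. Under a condition on the parameters, their Corollary~3.2 gives the rate $N^{-1/2}e^{t/\varepsilon}+t\varepsilon$ for $g\in C_b^3(\R)$, where $\varepsilon>0$ is free. This rate is logarithmic in $N$.

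Our purpose is to find the optimal form of \eqref{old}. We prove that, for every $\alpha>0$,
\begin{equation}\label{new}
\sup_{t\ge0}\ \sup_{x\in\R}\ |P^N_tg(x)-\bar P_tg(x)|\le C\Big(1+\frac{\sigma^2L^2}{\alpha}\Big)\frac{\int|u|^3\mu(du)}{\sigma^2\sqrt N}\,\Lip(g),
\end{equation}
where $C$ is an absolute constant. No hypothesis is needed beyond the finiteness of the right-hand side, and the right-hand side cannot be improved. When $\inf f>0$ the rate $N^{-1/2}$ also holds for distribution functions, but it can fail in total variation, even for smooth $f$. We also give a rate for the trajectories. Finally, in the CIR case we replace the logarithmic rate by $N^{-1/2}$, uniformly in time and for all parameters.

The proof of \eqref{old} differentiates the flow of \eqref{Xbar} three times, and the condition on $\alpha$ comes from the moments of these derivatives. We use only the first order contraction of the flow, which holds for all $\alpha$. The difficulty then lies in a short time estimate for Lipschitz test functions. It must be uniform in $x$, although $f$ may vanish or be unbounded and the drift is unbounded. For constant $f$ this estimate is a form of the mean central limit theorem of \citet{esseen}. For general $f$ we work with the forward equations. As in the classical proof of the Berry--Esseen theorem, we smooth both laws at scale $N^{-1/2}$ with a kernel whose Fourier transform has compact support. On the remaining frequencies the jump operator is as coercive as a second derivative. We then combine $L^2$ estimates for the smoothed densities, for the difference of the distribution functions, and for the primitive of this difference.

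Section~\ref{s:main} contains the assumptions and the statements. Sections~\ref{s:W} and~\ref{s:K} prove the Wasserstein and Berry--Esseen bounds, Section~\ref{s:low} the lower bounds, and Section~\ref{s:cir} the result on the CIR process. An approximation argument and the proofs of two technical lemmas are in the Appendix.

\section{Notation, assumptions and main results}\label{s:main}

\subsection{Notation}

\begin{itemize}
\item For probability measures $\nu,\nu'$ on $\R$, we set $\W(\nu,\nu')=\sup_{\Lip(g)\le1}|\nu(g)-\nu'(g)|$. This is the $L^1$ distance between their distribution functions. The uniform distance between these functions is $d_K(\nu,\nu')$, and $\|\nu-\nu'\|_{TV}=\sup_A|\nu(A)-\nu'(A)|$.
\item $\|\cdot\|$ and $\ip\cdot\cdot$ are the norm and the scalar product of $L^2(\R,dz)$, also for vector-valued functions. We write $zh$ for the function $z\mapsto zh(z)$, and $\|g\|_{3,\infty}=\sum_{k\le3}\|g^{(k)}\|_\infty$.
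\item For a kernel $\psi$ and $\lambda>0$, we set $\psi_\lambda=\lambda^{-1}\psi(\cdot/\lambda)$. The space $\cS_\lambda$ consists of the real Schwartz functions whose Fourier transform is supported in $[-1/\lambda,1/\lambda]$.
\item $C$ and $c$, with or without a numerical index, are positive \emph{absolute} constants. A constant $C'$ may depend on $\alpha,f,\mu$, and $C'_T$ may also depend on $T$.
\end{itemize}

\subsection{Assumptions}

The parameter $\alpha>0$ is arbitrary throughout.

\begin{assu}\label{af}
The function $f$ is nonnegative and $\sqrt f$ is $L$-Lipschitz.
\end{assu}

\begin{assu}\label{amu}
The law $\mu$ is centered, its variance $\sigma^2$ is positive, and $m_3:=\int|u|^3\mu(du)<\infty$.
\end{assu}

Since $f(x)\le C'(1+x^2)$, the usual localization and Gr\"onwall argument shows that \eqref{XN} and \eqref{Xbar} have unique non-exploding solutions. It also gives
\begin{equation}\label{mom}
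\E_x\sup_{t\le T}(X^N_t)^2+\E_x\sup_{t\le T}\bar X_t^2\le C'_T(1+x^2),
\end{equation}
uniformly in $N$. Our bounds are expressed through
\[
\ell_N=\frac{m_3}{\sigma^2\sqrt N},\qquad T_0=\frac1{\alpha+\sigma^2L^2},\qquad \Theta_t=1+\sigma^2L^2\,(t\wedge\alpha^{-1}).
\]

\subsection{Main results}

\begin{thm}\label{tW}
Grant Assumptions~\ref{af} and~\ref{amu}.
\begin{itemize}
\item[(i)] For all $N\ge1$, $t\ge0$ and $x\in\R$,
\[
\W\big(P^N_t(x,\cdot),\bar P_t(x,\cdot)\big)\le C\,\Theta_t\,\ell_N .
\]
In particular, \eqref{new} holds.
\item[(ii)] For all $N\ge2$, $T>0$ and $x\in\R$, the processes started at $x$ can be coupled so that
\[
\E\sup_{t\le T}|X^N_t-\bar X_t|\le C'_T(1+x^2)\,N^{-1/6}\log N .
\]
\end{itemize}
\end{thm}

Theorem~1.6 of \citet{ell} gives convergence to equilibrium as $(N,t)\to(\infty,\infty)$, provided that $K_t=o(\sqrt N)$. This restriction is never needed.

\begin{cor}\label{cinv}
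Under Assumptions~\ref{af} and~\ref{amu}, $\bar X$ has a unique invariant probability measure $\bar\nu$. It has a finite first moment, and
\[
\W\big(P^N_t(x,\cdot),\bar\nu\big)\le C\,\Theta_t\,\ell_N+e^{-\alpha t}\int|x-y|\,\bar\nu(dy).
\]
Every invariant probability measure $\nu^N$ of $X^N$ satisfies $\W(\nu^N,\bar\nu)\le C\,\Theta_\infty\ell_N$.
\end{cor}

When the rate is bounded below, the test function may be the indicator of a half-line.

\begin{thm}\label{tK}
Grant Assumptions~\ref{af} and~\ref{amu}, and suppose that $f_*:=\inf f>0$. For all $N\ge1$, $t>0$ and $x\in\R$,
\[
d_K\big(P^N_t(x,\cdot),\bar P_t(x,\cdot)\big)\le\frac{C\,\Theta_t\,\ell_N}{\sigma\sqrt{f_*\,(t\wedge T_0)}} .
\]
\end{thm}

The next result shows that Theorem~\ref{tW}(i) is optimal for every value of its parameters. It also shows that Theorem~\ref{tK} has no analogue in total variation, not even with a bound $C't^{-p}N^{-q}$ for some $p,q>0$.

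\begin{thm}\label{tlow}
\begin{itemize}
\item[(i)] Let $\alpha,\sigma,t>0$, $L\ge0$, $m_3\ge\sigma^3$ and $N\ge1$ be given. There exist $f$ and $\mu$ satisfying Assumptions~\ref{af} and~\ref{amu} with these parameters, and $x\in\R$, such that
\[
\sup_{s\le t}\W\big(P^N_s(x,\cdot),\bar P_s(x,\cdot)\big)\ge c\,\Theta_t\,\ell_N .
\]
\item[(ii)] Let $\alpha>0$, and let $f\in C_b^\infty(\R)$ satisfy $\inf f>0$ and $f(x)=1+x$ on $[-\frac12,\frac12]$. There is a centered law $\mu$ carried by two points such that, with $t_N=1/\log N$,
\[
\limsup_{N\to\infty}\|P^N_{t_N}(0,\cdot)-\bar P_{t_N}(0,\cdot)\|_{TV}=1 .
\]
\end{itemize}
\end{thm}

\begin{rem}
The exponents are also optimal at a fixed time. Take $f\equiv1$, $x=0$, $t>0$, and let $\mu$ be centered with finite variance. With $\epsilon(y)=e^{iy}-1-iy+y^2/2$,
\[
\E e^{iX^N_t}=\E e^{i\bar X_t}\,\exp\Big(N\int_0^t\!\!\int\epsilon\big(ue^{-\alpha s}/\sqrt N\big)\,\mu(du)\,ds\Big).
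\]
If $m_3<\infty$ and $\int u^3\mu(du)\ne0$, the exponent has exact order $N^{-1/2}$, and hence so has $\W$. Moreover $\operatorname{Re}\epsilon(y)\ge\frac14y^2\one_{\{|y|\ge3\}}$. So the rate $N^{-1/2}$ forces $\int_{|u|>y}u^2\mu(du)=O(1/y)$, and no moment of order less than three would suffice.

Next, let $\mu$ be symmetric with $\mu(|u|>y)=y^{-\beta}$ for $y\ge1$, where $\beta>3$. With probability $1-e^{-T}$, the process $X^N$ has a jump larger than $N^{1/\beta-1/2}$ before time $T$. As $\bar X$ is continuous, the exponent $1/6$ in Theorem~\ref{tW}(ii) cannot be increased under Assumption~\ref{amu}. We do not claim that the logarithm is needed.
\end{rem}

The rate function of \citet{bbe} does not satisfy Assumption~\ref{af}. We treat it by a separate argument, which is limited to smooth test functions.

\begin{thm}\label{tcir}
Let $f(x)=b(x+v)_+$ with $b,v>0$, and grant Assumption~\ref{amu}. For all $N\ge1$, $x\ge-v$ and $g\in C^3_b(\R)$,
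\[
\sup_{t\ge0}|P^N_tg(x)-\bar P_tg(x)|\le C'(1+|x|)\,\|g\|_{3,\infty}\,N^{-1/2}.
\]
\end{thm}

\section{Proof of Theorem~\ref{tW}}\label{s:W}

Most of the work goes into the following short time estimate.

\begin{prop}\label{pshort}
Under Assumptions~\ref{af} and~\ref{amu}, $\W(P^N_t(x,\cdot),\bar P_t(x,\cdot))\le C\ell_N$ for all $N$, all $x$ and all $t\le T_0$.
\end{prop}

\subsection{Rescaling and smoothing}\label{s:resc}

Fix $N$, $x$ and $t>0$ with $\alpha t\le1$ and $\sigma^2L^2t\le2$. By Section~\ref{s:approx}, in proving Proposition~\ref{pshort} we may assume that $f$ is bounded and that $\mu$ has compact support.

Let $\eta\in(0,1)$ be the absolute constant of Lemma~\ref{lw} below, and let $R=2\ell_N/\eta$. For $s\in[0,1]$ set
\begin{gather*}
Y_s=\frac{e^{\alpha ts}X^N_{ts}-x}R,\qquad \bar Y_s=\frac{e^{\alpha ts}\bar X_{ts}-x}R,\qquad \delta_s=\frac{e^{\alpha ts}}{R\sqrt N},\\
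a(s,z)=\frac{\sigma^2te^{2\alpha ts}}{2R^2}f\big(e^{-\alpha ts}(x+Rz)\big),\qquad B=1+\sqrt a .
\end{gather*}
Then $B\ge1$, and $B$ is $1$-Lipschitz in $z$. Primes denote derivatives in $z$, and we often omit $s$. Both $Y$ and $\bar Y$ start from $0$. The generator of $\bar Y$ is $h\mapsto ah''$. The process $Y$ has no drift and makes jumps $\delta_su$, with $u$ of law $\mu$, at rate $2a/(\sigma\delta_s)^2$. By Taylor's formula its generator is $h\mapsto aKh''$, where $K$ is the first of the two operators
\begin{align*}
Kh(z)&=\int\frac{u^2}{\sigma^2}\int_0^12(1-\theta)\,h(z+\theta\delta_su)\,d\theta\,\mu(du),\\
\tilde Kh(z)&=\int\frac{u^2}{\sigma^2}\int_0^1h(z+\theta\delta_su)\,d\theta\,\mu(du).
\end{align*}
The second one averages over the zero-bias law of \citet{gr}. Each $J\in\{K,\tilde K,I\}$ has the form
\begin{equation}\label{V}
Jh(z)=\E h(z+V)\quad\text{with}\quad \E|V|\le\frac{\delta_sm_3}{2\sigma^2}\le\eta .
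\end{equation}
An integration by parts in $\theta$ gives
\begin{equation}\label{comm}
K(zh')=zKh'+2(\tilde K-K)h .
\end{equation}

Let $\rho_s$ and $\bar\rho_s$ be the laws of $Y_s$ and $\bar Y_s$, and let $D_s(z)=(\rho_s-\bar\rho_s)((-\infty,z])$. To a kernel $\varphi\in\cS_\lambda$ we attach the functions
\[
p=\varphi*\rho,\qquad q=\varphi*(a\rho),\qquad r=q-B^2p,\qquad F=\varphi*D .
\]
We define $\bar p,\bar q,\bar r$ in the same way from $\bar\rho$. With $K^*$ the adjoint of $K$, Dynkin's formula gives
\begin{equation}\label{fwd}
\partial_sp=(K^*q)'',\qquad\partial_s\bar p=\bar q'',\qquad\partial_sF=(K^*q-\bar q)'.
\end{equation}
Note that $F'=p-\bar p$, so that $q-\bar q=B^2F'+r-\bar r$. Since $a$ and the jumps are bounded, all moments of $Y_s$ and $\bar Y_s$ are bounded on $[0,1]$. Hence $q,\bar q$ are continuous, and $p,\bar p,F$ are continuously differentiable, as maps from $[0,1]$ to $\cS_\lambda$ with the Schwartz topology. This justifies the differentiations and integrations by parts below.

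Fix once and for all an even $\chi\in\cS_1$ whose Fourier transform equals $1$ on $[-\frac12,\frac12]$, and set
\[
\phi=(\chi_4)^2/\|\chi_4\|^2,\qquad\psi=\chi-\chi_2,\qquad\kappa(z)=(1+|z|)^{-3}.
\]
Thus $\phi$ is a probability density in $\cS_2\subset\cS_1$. We call $\lambda$ \emph{admissible} if $1\le\lambda\le\inf B$. We shall use two choices of kernel. In this section, $\varphi=\phi$ and $\lambda=1$. In Section~\ref{s:K} we also take $\varphi=\psi_\lambda$ with $\lambda$ admissible. The next two lemmas are proved in the Appendix.

\begin{lem}\label{lw}
There is an absolute $\eta\in(0,1)$ with the following property. Let $\lambda$ be admissible, let $J$ satisfy \eqref{V}, and let $g,h\in\cS_\lambda$ and $w\in L^2$. Then
\begin{itemize}
\item[(a)] $\|B(J-I)h\|\le\|Bh'\|+2\|h\|$;
\item[(b)] $\|Bh'\|\le C\lambda^{-1}\|Bh\|$ and $\|B(J-I)h\|\le\frac1{4\lambda}\|Bh\|$;
\item[(c)] $2\ip{Jh''}{B^2h+w}\le-\|Bh'\|^2+C\|h\|^2+C\lambda^{-2}\|w/B\|^2$;
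\item[(d)] $|\ip{(J-I)g'}{B^2h+w}|\le C\big(\|Bg'\|+\|g\|\big)\big(\|Bh'\|+\|h\|+\lambda^{-1}\|w/B\|\big)$.
\end{itemize}
\end{lem}

\begin{lem}\label{lr}
For both choices of kernel, the following inequalities hold pointwise:
\[
|p|+\frac{|r|}{\lambda B}\le C\,\kappa_\lambda*\rho,\qquad \kappa_\lambda*\rho\le C\,\kappa_\lambda*\phi*\rho,\qquad\frac{|r-\bar r|}B\le C\,\kappa_\lambda*|D| .
\]
The first two also hold with $\bar p,\bar r,\bar\rho$ in place of $p,r,\rho$.
\end{lem}

Each weight $\omega\in\{1,\,1+|z|,\,B\}$ satisfies $\omega(z)\le(1+|z-y|)\,\omega(y)$. So for $\varphi=\phi$, Lemma~\ref{lr} and Young's convolution inequality yield
\begin{equation}\label{rw}
\|\omega r/B\|\le C\|\omega p\|,\qquad\|q/B\|\le C\|Bp\|,
\end{equation}
and likewise for $\bar r$ and $\bar q$.

\subsection{Energy estimates}

The error made on $F$ is driven by $p'$, so it can be absorbed by the dissipation of $p$. We therefore estimate these functions together.

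\begin{lem}\label{len}
There is an absolute $M\ge1$ such that, for both choices of kernel, $U=(F,Mp,M\bar p)$ satisfies
\begin{equation}\label{en}
\dds\|U\|^2+\frac12\|BU'\|^2\le C\|U\|^2+C\mathcal R,\qquad
\mathcal R:=\frac{\|r/B\|^2+\|\bar r/B\|^2}{\lambda^2}+\Big\|\frac{r-\bar r}B\Big\|^2 .
\end{equation}
For $\varphi=\phi$ we have moreover
\begin{equation}\label{en2}
\dds\|U\|^2\le C\|U\|^2,\qquad\dds\|zU\|^2\le C\|zU\|^2+C\|BU\|^2 .
\end{equation}
\end{lem}

\begin{proof}
{\bf Step 1.} By \eqref{fwd} and Lemma~\ref{lw}(c),
\[
\dds\|p\|^2=2\ip{Kp''}{B^2p+r}\le-\|Bp'\|^2+C\|p\|^2+C\mathcal R .
\]
The same holds for $\bar p$, with $I$ in place of $K$. By \eqref{fwd} and Lemma~\ref{lw}(d),
\begin{align*}
\dds\|F\|^2&=-2\|BF'\|^2-2\ip{F'}{r-\bar r}-2\ip{(K-I)F'}{B^2p+r}\\
&\le-\|BF'\|^2+C_1\|Bp'\|^2+C\big(\|F\|^2+\|p\|^2+\mathcal R\big).
\end{align*}
This gives \eqref{en} as soon as $M^2\ge2C_1$. The first inequality in \eqref{en2} follows by \eqref{rw}.

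{\bf Step 2.} Let $\varphi=\phi$. The functions $h=zp$, $\bar h=z\bar p$ and $g=zF$ belong to $\cS_1$. Put
\[
E=\|g\|^2+\|h\|^2+\|\bar h\|^2+\|BF\|^2+\|Bp\|^2+\|B\bar p\|^2 .
\]
By \eqref{rw}, the squared norms of $zr/B$, $z\bar r/B$, $q/B$ and $\bar q/B$ are at most $CE$. Identity \eqref{comm} gives
\[
K(zh)''=zKh''+2\tilde Kh',\qquad(K-I)(zg)'=z(K-I)g'+2(\tilde K-I)g-(K-I)g .
\]
Hence, by Lemma~\ref{lw}(b) and (c),
\[
\dds\|h\|^2=2\ip{K(zh)''}q=2\ip{Kh''}{B^2h+zr}+4\ip{B\tilde Kh'}{q/B}\le-\tfrac12\|Bh'\|^2+CE,
\]
and similarly for $\bar h$. Since $(zg)'=z(g'+F)$ and $zF'=g'-F$,
\begin{align*}
\dds\|g\|^2={}&-2\ip{(zg)'}{q-\bar q}-2\ip{(K-I)(zg)'}q\\
={}&-2\|Bg'\|^2+2\|BF\|^2-2\ip{g'+F}{z(r-\bar r)}\\
&-2\ip{(K-I)g'}{B^2h+zr}-2\ip{2(\tilde K-I)g-(K-I)g}q .
\end{align*}
By Lemma~\ref{lw}(a) and (d), each of the last three terms is at most
\[
C\big(\|Bg'\|+\sqrt E\big)\big(\|Bh'\|+\sqrt E\big).
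\]
Therefore $\dds\|g\|^2\le C_2\|Bh'\|^2+CE$. The choice $M^2=1+2C_1+2C_2$ ends the proof.
\end{proof}

For the rest of this section, $\varphi=\phi$. For $\tau\in[\frac12,1]$ we measure the spread of the two laws by
\[
S_\tau=\Big(\int_0^\tau B(s,0)^2\,ds\Big)^{1/2}\ge2^{-1/2}.
\]

\begin{lem}\label{lint}
For $\tau\in[\frac12,1]$ we have $\int_0^\tau\|BU\|^2ds\le CS_\tau$.
\end{lem}

\begin{proof}
Since $\dds\E Y_s^2=2\E a(s,Y_s)\le4B(s,0)^2+4\E Y_s^2$, we have $\E Y_\tau^2\le CS_\tau^2$. Let $H$ be the distribution function of the probability density $p$, and let $\Gamma(s)=\int H(1-H)\,dz$. Then $\Gamma(0)\ge0$ and $\Gamma(\tau)\le\int|z|p_\tau\,dz\le CS_\tau$. Moreover $\partial_sH=(K^*q)'$. By Lemma~\ref{lw}(b) and \eqref{rw},
\[
\dds\Gamma=\int(1-2H)(K^*q)'\,dz=2\ip{BKp}{Bp+r/B}\ge\|Bp\|^2-C\|p\|^2 .
\]
We have $\|p\|\le\|\phi\|$, and the same argument applies to $\bar p$. Thus
\begin{equation}\label{gini}
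\int_0^\tau\big(\|Bp\|^2+\|B\bar p\|^2\big)\,ds\le CS_\tau .
\end{equation}
Now define $G_s\in\cS_1$ by $G_0=0$ and $\partial_sG=K^*q-\bar q$. Then $G'=F$ by \eqref{fwd}. Using Lemma~\ref{lw}(a) and (c), and \eqref{rw} with $\omega=B$,
\begin{align*}
\dds\|G\|^2&=2\ip{G''}{B^2G}+2\ip G{r-\bar r}+2\ip{B(K-I)G}{q/B}\\
&\le-\tfrac12\|BF\|^2+C\big(\|G\|^2+\|Bp\|^2+\|B\bar p\|^2\big).
\end{align*}
Gr\"onwall's lemma and \eqref{gini} give $\int_0^\tau\|BF\|^2ds\le CS_\tau$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pshort}]
Let $\tau\in[\frac12,1]$. Since $U_0=(0,M\phi,M\phi)$, the inequalities \eqref{en2} and Lemma~\ref{lint} give, for $s\le\tau$,
\[
\|zU_s\|^2\le CS_\tau,\qquad\|U_\tau\|^2\le C\|U_s\|^2 .
\]
Multiply the second inequality by $B(s,0)^2$ and integrate in $s$. As $B(s,0)\le B(s,z)+|z|$, we get
\[
S_\tau^2\|U_\tau\|^2\le C\int_0^\tau\big(\|BU_s\|^2+\|zU_s\|^2\big)\,ds\le CS_\tau .
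\]
We have proved that
\begin{equation}\label{key}
\|U_\tau\|^2\le C/S_\tau,\qquad\|zU_\tau\|^2\le CS_\tau\qquad(\tfrac12\le\tau\le1).
\end{equation}
The spread now cancels, by the Cauchy--Schwarz argument behind Carlson's inequality:
\[
\|F_1\|_{L^1}^2\le\int\frac{dz}{S_1^2+z^2}\ \big(S_1^2\|F_1\|^2+\|zF_1\|^2\big)\le C .
\]
A distribution function has total variation $1$, so $\|D_1-F_1\|_{L^1}\le2\int|z|\phi\,dz$. Hence
\[
\W\big(P^N_t(x,\cdot),\bar P_t(x,\cdot)\big)=e^{-\alpha t}R\,\|D_1\|_{L^1}\le C\ell_N .\qedhere
\]
\end{proof}

\subsection{Long times and trajectories}

We return to general $f$ and $\mu$. Let $\bar X^x$ and $\bar X^y$ solve \eqref{Xbar} from $x$ and $y$ with the same Brownian motion. Then $\bar X^x_t-\bar X^y_t=(x-y)e^{-\alpha t}\mathcal E_t$, where $\mathcal E$ is the stochastic exponential of a Brownian integral with integrand bounded by $\sigma L$. As $\mathcal E_t\ge0$ and $\E\mathcal E_t=1$, we recover the classical contraction
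\begin{equation}\label{contr}
\Lip(\bar P_tg)\le e^{-\alpha t}\Lip(g).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{tW}]
{\bf Step 1.} For (i) it remains to treat $t>T_0$. Let $n=\lceil t/T_0\rceil$ and $h=t/n\in[T_0/2,T_0]$. Then
\[
(P^N_t-\bar P_t)g=\sum_{k=0}^{n-1}P^N_{(n-1-k)h}(P^N_h-\bar P_h)\bar P_{kh}g .
\]
If $\Lip(g)\le1$, Proposition~\ref{pshort} and \eqref{contr} bound the $k$-th term by $C\ell_Ne^{-\alpha kh}$. Since
\[
\sum_{k<n}e^{-\alpha kh}\le1+h^{-1}(t\wedge\alpha^{-1})\le3\Theta_t,
\]
assertion (i) follows.

{\bf Step 2.} For (ii) we glue couplings along a grid, as in \citet{ajk} and \citet{ellstrong}. Let $n=\lceil N^{1/3}\rceil$, $h=T/n$ and $t_k=kh$. Suppose that $X^N$ and $W$ have been built on $[0,t_k]$, and put $y=X^N_{t_k}$. Draw two endpoints from the quantile coupling of $P^N_h(y,\cdot)$ and $\bar P_h(y,\cdot)$. Draw the next piece of $X^N$ from its conditional law given the first endpoint. Draw the next increments of $W$ from their conditional law given that the solution of \eqref{Xbar} started at $y$ ends at the second endpoint. Then $X^N$ has the correct law, and $W$ is a Brownian motion whose increments after $t_k$ are independent of everything built up to $t_k$.

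Let $\xi^k$ be the solution of \eqref{Xbar} driven by $W$ and started from $X^N_{t_k}$ at time $t_k$, and let $\bar X=\xi^0$. By (i), $\E|\xi^k_{t_k}-\xi^{k-1}_{t_k}|\le C'_TN^{-1/2}$. Doob's inequality for $\mathcal E$, applied conditionally at time $t_k$, gives a bound of the same form for $\E\sup_{t_k\le t\le T}|\xi^k_t-\xi^{k-1}_t|$. Summing over $k$,
\[
\E\max_{k\le n}|X^N_{t_k}-\bar X_{t_k}|\le C'_T\,nN^{-1/2}\le C'_TN^{-1/6}.
\]

{\bf Step 3.} It remains to bound the largest oscillation of each process over an interval $[t_k,t_{k+1}]$. Let $\Phi=\sup_{t\le T}f(X^N_t)$ and $\delta=N^{-1/6}$. The drift contributes at most $\alpha h\sup_{t\le T}|X^N_t|$. The compensated sum of the jumps with $|u|>N^{1/3}$ has expected total variation at most $2Tm_3\delta\,\E\Phi$.

The compensated sum $Q$ of the other jumps is a martingale with jumps bounded by $\delta$, and $d\langle Q\rangle_t\le\sigma^2\Phi\,dt$. Since $e^y-1-y\le y^2$ on $[-1,1]$, the $2n$ processes
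\[
\exp\big(\pm\delta^{-1}(Q_t-Q_{t_k})-\delta^{-2}(\langle Q\rangle_t-\langle Q\rangle_{t_k})\big),\qquad t\ge t_k,
\]
are supermartingales. The probability that one of them exceeds $e^y$ is at most $2ne^{-y}$. Hence
\[
\E\max_{k<n}\ \sup_{t_k\le t\le t_{k+1}}|Q_t-Q_{t_k}|\le\delta(1+\log2n)+\sigma^2h\delta^{-1}\E\Phi .
\]
By \eqref{mom}, the three contributions are at most $C'_T(1+x^2)N^{-1/6}\log N$ in mean. The same argument applies to $\bar X$, with $Q$ its martingale part.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cinv}]
By \eqref{contr}, the maps $\bar P_t$, $t>0$, are commuting strict contractions of the complete space of laws with a first moment. They have a common fixed point $\bar\nu$, and $\W(\bar P_t(x,\cdot),\bar\nu)\le e^{-\alpha t}\W(\delta_x,\bar\nu)$. This gives uniqueness and, with Theorem~\ref{tW}(i), the first bound. For bounded $g$ with $\Lip(g)\le1$,
\[
|\nu^N(g)-\nu^N(\bar P_tg)|=|\nu^N(P^N_tg-\bar P_tg)|\le C\Theta_\infty\ell_N .
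\]
Let $t\to\infty$. The boundedness of $g$ is removed by truncation.
\end{proof}

\section{Proof of Theorem~\ref{tK}}\label{s:K}

{\bf Step 1.} Let $t\le T_0$. We work in the setting of Section~\ref{s:resc}, which Section~\ref{s:approx} again allows. Put
\[
S_*=\frac{\sigma\sqrt{f_*t/2}}R,
\]
so that $B\ge S_*$. We must show that $\|D_1\|_\infty\le C/S_*$, and we may assume that $S_*\ge1$.

The symbols $U,F,p,\bar p$ refer to the kernel $\phi$. By \eqref{key}, $\|U_s\|^2\le C/S_*$ for $s\in[\frac12,1]$. Since $|\one_{\R_+}-\phi*\one_{\R_+}|\le C\kappa$, Lemma~\ref{lr} gives
\begin{equation}\label{DF}
|D-F|\le C\kappa*(\rho+\bar\rho)\le C\kappa*(p+\bar p).
\end{equation}
In particular $\|D\|\le C\|U\|$ and $\|D\|_\infty\le C\|U\|_\infty$.

We estimate $\|U_1\|_\infty$ by a Littlewood--Paley decomposition. Any $\lambda\in[1,S_*]$ is admissible. Let $U^\lambda$ and $\mathcal R^\lambda$ be the quantities of Lemma~\ref{len} for the kernel $\psi_\lambda$. By Lemma~\ref{lr}, for $s\in[\frac12,1]$,
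\[
\|U^\lambda\|^2+\mathcal R^\lambda\le C\big(\|D\|^2+\|p\|^2+\|\bar p\|^2\big)\le C/S_* .
\]
The Fourier transform of $\psi_\lambda$ vanishes on $[-\frac1{4\lambda},\frac1{4\lambda}]$, so $\|B(U^\lambda)'\|\ge S_*\|U^\lambda\|/(4\lambda)$. Thus \eqref{en} becomes
\[
\dds\|U^\lambda\|^2+\frac{S_*^2}{32\lambda^2}\|U^\lambda\|^2\le\frac C{S_*},\qquad s\in[\tfrac12,1].
\]
It follows that
\[
\|U^\lambda_1\|^2\le\frac C{S_*}\Big(e^{-S_*^2/(64\lambda^2)}+\frac{\lambda^2}{S_*^2}\Big)\le\frac{C\lambda^2}{S_*^3}.
\]
The components of $U^\lambda_1$ lie in $\cS_\lambda$, so Fourier inversion gives
\[
\|U_1^\lambda\|_\infty\le C\lambda^{-1/2}\|U_1^\lambda\|\le C\lambda^{1/2}S_*^{-3/2}.
\]
Let $\Lambda$ be the least power of $2$ exceeding $S_*$. We have $U=\chi*U$ and $\chi=\chi_\Lambda+\sum_\lambda\psi_\lambda$, where the sum is over $\lambda=1,2,4,\dots,\Lambda/2$. Also $\psi_\lambda*U=\phi*U^\lambda$. Therefore
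\begin{equation}\label{sup}
\|U_1\|_\infty\le C\Lambda^{-1/2}\|U_1\|+\sum_\lambda\|U^\lambda_1\|_\infty\le C/S_* .
\end{equation}
This proves the theorem for $t\le T_0$.

{\bf Step 2.} Let $t>T_0$ and $g=\one_{(-\infty,y]}$. Take independent solutions of \eqref{Xbar} started at $x$ and $x'$. Their difference at time $s$, multiplied by $e^{\alpha s}$, is a continuous martingale whose bracket is at least $2\sigma^2f_*s$. By time change and the reflection principle, the probability that they do not meet before $T_0$ is at most $|x-x'|/(\sigma\sqrt{f_*T_0})$. Hence $\Lip(\bar P_{T_0}g)\le1/(\sigma\sqrt{f_*T_0})$. Now write
\[
(P^N_t-\bar P_t)g=P^N_{t-T_0}(P^N_{T_0}-\bar P_{T_0})g+(P^N_{t-T_0}-\bar P_{t-T_0})\bar P_{T_0}g .
\]
Step~1 bounds the first term, and Theorem~\ref{tW}(i) bounds the second. \qed

\begin{rem}\label{rdens}
In the setting of Step~1, Lemma~\ref{lr} and \eqref{sup} give $\bar\rho_1([z,z+1])\le C\kappa*\bar p_1(z)\le C/S_*$. Letting $N\to\infty$, so that $R\to0$, we see that $\bar X_t$ has a density bounded by $C/(\sigma\sqrt{f_*t})$.
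\end{rem}

\section{Proof of Theorem~\ref{tlow}}\label{s:low}

\begin{proof}[Proof of (i)]
Write $\ell=\ell_N$ and $\gamma=\sigma^2L^2$. We may assume that $t\le1/\alpha$, so that $\Theta_t=1+\gamma t$. Let $\mu$ give mass $\sigma^6/(2m_3^2)$ to each of the points $\pm m_3/\sigma^2$, and the remaining mass to $0$. It has the prescribed moments, and $X^N$ makes each of the jumps $\pm\ell$ at rate $\sigma^2f/(2\ell^2)$.

First take $f\equiv\ell^2/(\sigma^2t)$ and $x=0$. Then $\Prob(X^N_t=0)\ge e^{-1}$, whereas $\bar X_t$ is Gaussian with variance at least $e^{-2}\ell^2$. The test function $y\mapsto(c\ell-|y|)_+$, with $c$ small, gives the lower bound $c_0\ell$.

Next take $f(y)=L^2(y-x)^2$ with $x=\beta\gamma\ell/\alpha$, where the absolute constant $\beta>0$ is chosen below. The diffusion coefficient vanishes at $x$ and the drift there is nonpositive. So $\bar X$, started at $x$, stays in $(-\infty,x]$. The process $w_s=(X^N_s-x)/\ell$ starts at $0$ and has generator
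\[
g\mapsto\gamma\big(\tfrac12w^2\Delta g-\beta g'\big)-\alpha wg',\qquad\Delta g(w)=g(w+1)+g(w-1)-2g(w).
\]
Let $g=g_0+g_1$, where $g_0(w)=\int_0^w(\frac\pi2+\arctan y)\,dy$, and $g_1$ is smooth, supported in $[-1,1]$, with $g_1(0)=0$, $g_1'(0)=-\pi$ and $\|g_1\|_\infty\le1/120$. Then
\[
\Delta g_0\ge\frac1{3(1+w^2)},\qquad|\Delta g_1|\le\frac{\one_{[-2,2]}}{30}\le\frac1{6(1+w^2)}.
\]
So $w^2\Delta g$ is nonnegative, and it is bounded away from zero outside any neighborhood of $0$. Also $g'$ is bounded and $g'(0)<0$. We can therefore fix $\beta$ so small that $\frac12w^2\Delta g-\beta g'\ge c_1$ on $\R$.

Both $g$ and $wg'$ are at most $C(1+w_+)$. With $m=\sup_{s\le t}\E(w_s)_+$, Dynkin's formula gives
\[
C(1+m)\ge\E g(w_t)\ge c_1\gamma t-C\alpha t(1+m).
\]
Hence $m\ge c_2\gamma t-1$. The test function $y\mapsto(y-x)_+$ yields the lower bound $(c_2\gamma t-1)\ell$. The better of our two examples gives $c(1+\gamma t)\ell$.
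\end{proof}

\begin{proof}[Proof of (ii)]
We choose $\mu$ so close to a lattice law that, for some values of $N$, the rounding errors of the jumps cancel the effect of the drift. For $k\ge3$, let $O_k$ be the set of $\vartheta\in(0,1)$ for which there are integers $j$, $m\ge1$ and $N\ge k$ with
\begin{equation}\label{dioph}
m^4\le\log N,\qquad\vartheta=\frac jm-\frac\alpha{\sqrt N}+\varepsilon,\qquad|\varepsilon|<\frac1N .
\end{equation}
Each $O_k$ is open and dense in $(0,1)$. By Baire's theorem, some $\vartheta$ satisfies \eqref{dioph} for infinitely many $N$. Let $\mu=\vartheta\delta_{1-\vartheta}+(1-\vartheta)\delta_{-\vartheta}$. We let $N\to\infty$ along these values and write $t=t_N$, so that $m\le t^{-1/4}$.

Let $n_t$ be the number of jumps of $X^N$ up to time $t$, and let $Q_t=n_t-N\int_0^tf(X^N_s)\,ds$. Since $f$ is bounded,
\[
\E n_t=\E Q_t^2\le C'Nt,\qquad\E\sup_{s\le t}(X^N_s)^2\le C't .
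\]
By \eqref{XN}, the number $\sqrt NX^N_t+\vartheta n_t+\alpha\sqrt N\int_0^tX^N_s\,ds$ is an integer. The event $\{\sup_{s\le t}|X^N_s|\le t^{7/16}\}$ has probability tending to $1$. On this event, for large $N$, we have $n_t=Q_t+Nt+N\int_0^tX^N_s\,ds$. Inserting \eqref{dioph}, we find that the integrals cancel:
\[
m\sqrt N(X^N_t-\alpha t)\in\mathbb Z+m\big(\alpha Q_t/\sqrt N-\varepsilon n_t\big).
\]
The last term has mean absolute value at most $C'm\sqrt t\le C't^{1/4}$. Therefore $\Prob(X^N_t\in A_N)\to1$, where
\[
A_N=\big\{y:\ |y|\le t^{7/16},\ \operatorname{dist}\big(m\sqrt N(y-\alpha t),\mathbb Z\big)\le t^{1/8}\big\}.
\]
Since $N^{-1/2}\le t^{7/16}$, the Lebesgue measure of $A_N$ is at most $Ct^{9/16}$. By Remark~\ref{rdens}, $\Prob(\bar X_t\in A_N)\le C't^{1/16}\to0$.
\end{proof}

\section{Proof of Theorem~\ref{tcir}}\label{s:cir}

In this section $Y=X^N+v$ and $y_0=x+v\ge0$. We translate $g$ accordingly and assume that $\|g\|_{3,\infty}\le1$. The generator of $Y$ is
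\[
A^Nh(y)=\alpha(v-y)h'(y)+Nby_+\int\big[h(y+u/\sqrt N)-h(y)\big]\,\mu(du).
\]

{\bf Step 1.} We control the excursions of $Y$ below $0$. Let $h(y)=(y_-)^2$. For $y<0$ we have $A^Nh=-2\alpha vy_--2\alpha h$. For $y\ge0$, only jumps with $|u|/\sqrt N>y$ contribute, so $A^Nh\le bm_3/\sqrt N$. Dynkin's formula for $e^{\alpha s}h(Y_s)$ gives
\begin{equation}\label{neg}
\E h(Y_t)+\alpha\int_0^te^{-\alpha(t-s)}\,\E\big[h(Y_s)+2v(Y_s)_-\big]\,ds\le\frac{bm_3}{\alpha\sqrt N}.
\end{equation}

{\bf Step 2.} We recall the regularity of the CIR semigroup; compare \citet{alfonsi}. Put $\nu=2\alpha v/(\sigma^2b)$ and $\theta_s=\sigma^2b(1-e^{-\alpha s})/(2\alpha)$. The process $\bar X+v$ started at $y\ge0$ has a noncentral chi-square law at time $s$. Its semigroup is
\[
\Pi^\nu_sg(y)=\E g(\theta_s\gamma_{\nu+n}),
\]
where $n$ is Poisson with mean $ye^{-\alpha s}/\theta_s$ and, given $n$, the variable $\gamma_{\nu+n}$ is Gamma with shape $\nu+n$ and scale $1$. For a standard exponential variable $\xi$ we have $\E g(w+\theta\xi)-g(w)=\theta\,\E g'(w+\theta\xi)$. Differentiating the Poisson weights therefore gives $(\Pi^\nu_sg)'=e^{-\alpha s}\Pi^{\nu+1}_sg'$. So $g_s:=\Pi^\nu_sg$ satisfies $|g_s^{(k)}|\le e^{-k\alpha s}$ on $\R_+$ for $k\le3$, and it solves the backward equation
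\[
\partial_sg_s=\alpha(v-y)g_s'+\tfrac12\sigma^2byg_s'',\qquad y\ge0 .
\]
Let $d_k(s)=g_s^{(k)}(0)=e^{-k\alpha s}\E g^{(k)}(\theta_s\gamma_{\nu+k})$. Then $\partial_sd_0=\alpha vd_1$, and $|d_k|+|\partial_sd_k|\le C'e^{-\alpha s}$ for $k=1,2$.

{\bf Step 3.} Extend $g_s$ to $y<0$ by $g_s(y)=d_0+d_1y+d_2y^2/2$. Then $\Lip(g_s'')\le e^{-3\alpha s}$ on $\R$, and $|g-g_0|\le h$. For $y\ge0$, Taylor's formula gives
\[
|(A^N-\partial_s)g_s(y)|\le C'e^{-\alpha s}yN^{-1/2}.
\]
For $y<0$, the function $(A^N-\partial_s)g_s$ is a polynomial of degree at most two, and its constant term $\alpha vd_1-\partial_sd_0$ vanishes. It is therefore bounded in absolute value by $C'e^{-\alpha s}(y_-+h(y))$. Dynkin's formula for $g_{t-s}(Y_s)$ now yields
\[
|\E g(Y_t)-g_t(y_0)|\le\E h(Y_t)+C'\int_0^te^{-\alpha(t-s)}\,\E\big[N^{-1/2}(Y_s)_++(Y_s)_-+h(Y_s)\big]\,ds .
\]
Since $\E(Y_s)_+=\E Y_s+\E(Y_s)_-\le v+y_0+\E(Y_s)_-$, the theorem follows from \eqref{neg}. \qed

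\section{Appendix}

\subsection{Reduction to bounded rates and bounded jumps}\label{s:approx}

The distances $\W$ and $d_K$ are lower semicontinuous under weak convergence of their two arguments. Our constants are absolute. So, for fixed $N$, $x$ and $t\le T_0$, it is enough to approximate the two laws weakly while the parameters converge.

Replacing $f$ by $f\wedge n$ preserves Assumption~\ref{af} with the same $L$, and preserves $\inf f$ for large $n$. Neither process is changed until its rate exceeds $n$. By non-explosion, the laws at time $t$ converge as $n\to\infty$.

Now let $f$ be bounded. Put $\mu_n=(1-\varepsilon_n)\,\mu(\,\cdot\mid[-n,n])+\varepsilon_n\delta_{\pm1}$, where $\varepsilon_n\to0$ and the sign are chosen so that $\mu_n$ is centered. Then $\mu_n\to\mu$ in total variation, and the second and third absolute moments converge. The number of jumps before time $t$ is dominated by a fixed Poisson variable, so the law of $X^N_t$ converges in total variation. The law of $\bar X_t$ converges weakly because $\sigma_n\to\sigma$. Finally $\sigma_n^2L^2t\le2$ for large $n$, as Section~\ref{s:resc} requires.

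\subsection{Proof of Lemma~\ref{lw}}

For $y\in\R$,
\[
B(z)\big(h(z+y)-h(z)\big)=(Bh)(z+y)-(Bh)(z)-\big(B(z+y)-B(z)\big)h(z+y).
\]
The $L^2$ norm of the right-hand side is at most $|y|(\|(Bh)'\|+\|h\|)$. Since $|B'|\le1$, averaging over $y=V$ gives
\begin{equation}\label{eta}
\|B(J-I)h\|\le\eta\big(\|Bh'\|+2\|h\|\big),
\end{equation}
which implies (a).

We have $h'=(\chi_{\lambda/2})'*h$. Since $B\ge\lambda$, we also have $B(z)\le(1+|z-y|/\lambda)B(y)$. Young's convolution inequality gives
\[
\|Bh'\|\le C_0\lambda^{-1}\|Bh\|,\qquad C_0=\int(1+|z|)\,|(\chi_{1/2})'(z)|\,dz .
\]
We choose $\eta=1/(4C_0+8)$. Then (b) follows from \eqref{eta} and $\|h\|\le\lambda^{-1}\|Bh\|$.

The functions $h'$ and $h''$ belong to $\cS_\lambda$, so (b) applies to them. It gives
\begin{align*}
\ip{Jh''}{B^2h}&=-\ip{BJh'}{Bh'+2B'h}\le-\tfrac34\|Bh'\|^2+\tfrac52\|Bh'\|\,\|h\|,\\
|\ip{Jh''}w|&\le\tfrac54\|Bh''\|\,\|w/B\|\le C\lambda^{-1}\|Bh'\|\,\|w/B\| .
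\end{align*}
These two bounds imply (c). Finally,
\[
\ip{(J-I)g'}{B^2h+w}=-\ip{B(J-I)g}{Bh'+2B'h}+\ip{B(J-I)g'}{w/B}.
\]
Applying (a) to $g$ and (b) to $g'$ gives (d). \qed

\subsection{Proof of Lemma~\ref{lr}}

Write $\omega=1+|z-y|/\lambda$. Since $1\le\lambda\le B$, we have $|\sqrt{a(y)}-B(z)|\le\lambda\omega$ and $\sqrt{a(y)}\le B(z)\omega$. Hence
\[
|a(y)-B(z)^2|\le2\lambda B(z)\omega^2,\qquad|a'(y)|\le2B(z)\omega\quad\text{for almost every }y .
\]
For both choices of kernel, $\omega^2\big(|\varphi|+\lambda|\varphi'|\big)(z-y)\le C\kappa_\lambda(z-y)$. The first and third inequalities then follow from
\begin{align*}
r(z)&=\int\varphi(z-y)\big(a(y)-B(z)^2\big)\,\rho(dy),\\
(r-\bar r)(z)&=-\int\partial_y\Big[\varphi(z-y)\big(a(y)-B(z)^2\big)\Big]\,D(y)\,dy .
\end{align*}
For $\lambda\ge1$ we have $\kappa_\lambda(z-y)\ge\kappa_\lambda(z)\kappa(y)$. Therefore $\kappa_\lambda*\phi\ge\kappa_\lambda\int\kappa\phi\,dz$. As $\rho$ is a positive measure, this gives the second inequality. \qed

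\end{document}
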